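\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Gr}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\oo}{\otimes}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\up}[1]{\lceil #1\rceil_p}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
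\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The effective Chen ranks formula in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aprodu, Farkas, Raicu and Suciu showed that a complex Koszul module in $n$ variables with strongly isotropic resonance satisfies the Chen ranks formula from degree $n-3$ on. We prove the formula in every characteristic $p$, and find for each pair $(n,p)$ the exact set of degrees in which it holds for all such modules. This set consists of one degree and a half-line, possibly separated by a gap, and is read off from the base $p$ expansion of $n-3$. We deduce the optimal vanishing degree for Koszul modules of finite length and the optimal regularity bound in the strongly isotropic case. Finally, we show that for unrestricted resonance both the regularity and the degree where the Hilbert function becomes polynomial can be doubly exponential in $n$.
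\end{abstract}

\maketitle

\section{Introduction}

Koszul modules were introduced by Papadima and Suciu \cite{PS04,PS15} as linear models for the Alexander invariants of groups. Their Hilbert functions govern the Chen ranks of groups \cite{AFPRW22} and the syzygies of general canonical curves, in characteristic zero as well as in large positive characteristic \cite{AFPRW19}.

Suciu's conjecture \cite{Su} expresses the Chen ranks of a hyperplane arrangement through its resonance variety. An effective version for complex Koszul modules was established in \cite{AFRS25} and led to the proof of the conjecture in \cite{AFRS26}. As the survey \cite[\S3]{Fa} points out, that result was known only in characteristic zero. The purpose of this paper is to find its exact form in all characteristics.

We first fix notation. Let $\kk$ be an algebraically closed field of characteristic $p\geq 0$, let $V$ be a $\kk$-vector space of dimension $n$, and put $S\coloneqq\Sym(V)$. A subspace $K\subseteq\bw^2V$ determines the \emph{Koszul module} $W(V,K)$, a graded $S$-module with components
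\[
W_q(V,K)=\text{homology}\bigl\{K\oo\Sym^qV\xrightarrow{\ \delta_2\ }V\oo\Sym^{q+1}V\xrightarrow{\ \delta_1\ }\Sym^{q+2}V\bigr\},
\]
the maps being Koszul differentials. Away from the origin, its support is the \emph{resonance variety}
\[
\RR(V,K)\coloneqq\{0\}\cup\bigl\{\alpha\in V^\vee:\ 0\neq\alpha\wedge\beta\in K^\perp\text{ for some }\beta\in V^\vee\bigr\}.
\]
Following \cite{AFRS24}, a subspace $\ol V^\vee\subseteq V^\vee$ is \emph{isotropic} if $\bw^2\ol V^\vee\subseteq K^\perp$, \emph{separable} if $(\ol V^\vee\wedge V^\vee)\cap K^\perp\subseteq\bw^2\ol V^\vee$, and \emph{strongly isotropic} if it is both. The resonance has one of these properties if its positive-dimensional irreducible components are linear subspaces $\ol V_1^\vee,\dots,\ol V_k^\vee$ with that property. Vanishing resonance is the case $k=0$.

For $\kk=\mathbb C$ and strongly isotropic resonance, \cite[Theorem 1.1]{AFRS25} asserts that the \emph{Chen ranks formula}
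\begin{equation}\label{eq:chen}
\dim W_q(V,K)=\sum_{t=1}^k\dim W_q(\ol V_t,0)=(q+1)\sum_{t=1}^k\binom{q+\dim\ol V_t}{q+2}
\end{equation}
holds for $q\geq n-3$. In characteristic $p>0$, the earlier results concern $k=0$. In that case $W_{n-3}(V,K)=0$ if $p\geq n-2$, by \cite[Theorem 1.3]{AFPRW19}. For arbitrary $p$, Raicu and VandeBogert \cite[Theorem 7.1]{RV} proved that $W_{2n-7}(V,K)=0$, and that this bound is attained exactly when $n-3$ is a power of $p$.

\subsection{Chen ranks of Koszul modules in characteristic $p$}
Call a positive integer \emph{round} if it has a single non-zero digit in base $p$. If $p=0$, all positive integers are round. For $d\geq1$, let $\up d$ be the least round integer which is at least $d$, and set $\up0\coloneqq0$. For $n\geq4$, split off the leading digit of $n-3$:
\begin{equation}\label{eq:digits}
n-3=aP+r,\qquad P\text{ a power of }p,\quad 1\leq a<p,\quad 0\leq r<P.
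\end{equation}
If $p=0$, take $a=n-3$, $P=1$ and $r=0$. We define
\[
q_0\coloneqq(a+1)P-1=\up{n-2}-1,\qquad q_1\coloneqq q_0+\up r.
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\dim V=n\geq4$ and $q\geq0$. The formula \eqref{eq:chen} holds in degree $q$ for every subspace $K\subseteq\bw^2V$ with strongly isotropic resonance if and only if
\[
q=q_0\qquad\text{or}\qquad q\geq q_1.
\]
\end{theorem}

If $p=0$ or $p\geq n-2$, then $q_0=q_1=n-3$, so the main theorem of \cite{AFRS25} is a special case. One always has $q_1\leq2n-7$, with equality only when $a=1$ and $r=0$. The first values of $(q_0,q_1)$ are
\[
\begin{array}{c|cccccccc}
n&4&5&6&7&8&9&10&11\\ \hline
p=2&(1,1)&(3,3)&(3,4)&(7,7)&(7,8)&(7,9)&(7,11)&(15,15)\\
p=3&(1,1)&(2,2)&(5,5)&(5,6)&(5,7)&(8,8)&(8,9)&(8,10)
\end{array}
\]
The gap between $q_0$ and $q_1$ is visible on a single module. For instance, if $p=3$, $n=8$ and $K$ is general of dimension $12$, then \eqref{eq:chen} holds for $q=5$, fails for $q=6$, and holds for all $q\geq7$.

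The positive half of Theorem \ref{thm:main} comes from a statement about modules, in which isotropy plays no role. If $\ol K_t$ is the image of $K$ in $\bw^2\ol V_t$, functoriality gives a morphism
\begin{equation}\label{eq:phi}
\varphi\colon W(V,K)\lra\bigoplus_{t=1}^kW(\ol V_t,\ol K_t).
\end{equation}
For separable resonance in characteristic zero, the two sides are shown in \cite{AFRS24} to agree in large degrees.

\begin{theorem}\label{thm:separable}
Let $n\geq4$ and assume that $\RR(V,K)$ is separable. Then $\varphi_q$ is surjective for $q\geq\up{n-3}-1$, and bijective for $q=q_0$ and for $q\geq q_1$.
\end{theorem}

For $k=0$ we obtain the optimal form, for all $n$ and $p$, of the vanishing theorems of \cite{AFPRW19,RV}.

\begin{corollary}\label{cor:vanishing}
For $n\geq4$, the least $q$ such that $W_q(V,K)=0$ for all $K$ with $\RR(V,K)=\{0\}$ is $\up{n-2}-1$. In particular, the characteristic zero bound $n-3$ persists in characteristic $p$ if and only if $n-2$ is round.
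\end{corollary}

\subsection{Regularity of Koszul modules}
Over $\mathbb C$, strong isotropy implies that $W(V,K)$ has Castelnuovo--Mumford regularity at most $n-3$ \cite[Corollary 1.3]{AFRS25}. The exact bound is as follows.

\begin{corollary}\label{cor:reg}
For $n\geq4$, the largest regularity of a Koszul module with strongly isotropic resonance is $q_1-1$. In characteristic zero it is $n-4$.
\end{corollary}

It is natural to hope for a bound of this size with no condition on the resonance, and \cite[\S1.1]{AFRS25} asks what can be said in that generality. The hope fails, even if one drops only separability.

\begin{theorem}\label{thm:large}
There is a constant $\gamma>0$ such that, for every $\kk$ and all large $n$, the following exist:
\begin{enumerate}
\item a subspace $K\subseteq\bw^2V$ such that $\RR(V,K)$ is a single isotropic linear subspace and $\reg W(V,K)\geq2^{2^{\gamma n}}$;
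\item a subspace $K\subseteq\bw^2V$ such that the Hilbert function of $W(V,K)$ differs from its Hilbert polynomial in some degree $q\geq2^{2^{\gamma n}}$.
\end{enumerate}
\end{theorem}

A Koszul module has at most $\binom n2$ generators and linear relations, so the general estimates of Chardin, Fall and Nagel \cite{CFN} bound its regularity by $2^{2^{O(n)}}$. The maximal regularity is therefore $2^{2^{\Theta(n)}}$.

\subsection{Chen groups modulo $p$}
For a finitely generated group $G$, let $\gr_q(G)$ denote the quotients of its lower central series. Put $V\coloneqq\gr_1(G)\oo\kk$, and let $K$ be the kernel of the commutator map $\bw^2V\to\gr_2(G)\oo\kk$. Positive characteristic gives access to the torsion of the Chen groups $\gr_q(G/G'')$, which the Chen ranks ignore.

\begin{corollary}\label{cor:groups}
Suppose that $n=\dim V\geq4$ and that $\RR(V,K)$ is strongly isotropic, with $h_m$ components of dimension $m$. Then, for $q=q_0+2$ and for $q\geq q_1+2$,
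\[
\dim\gr_q(G/G'')\oo\kk\leq(q-1)\sum_{m\geq2}h_m\binom{m+q-2}{q}.
\]
In particular, a finite metabelian $p$-group with $n\geq4$ minimal generators and vanishing resonance over $\ol{\mathbb F}_p$ has nilpotency class at most $\up{n-2}$.
\end{corollary}

\subsection{Outline of the proof}
As in \cite{AFPRW19,AFPRW22}, we regard $K$ as a linear system on the Grassmannian $\Gr=\operatorname{Gr}_2(V^\vee)$ and study its Koszul complex. In \cite{AFRS25} this complex is made exact by blowing up the base locus, and is then analyzed with Bott's theorem. We stay on $\Gr$ and work with the cohomology sheaves of the complex, as is done there when the base locus is finite.

Bott's theorem fails in characteristic $p$ for twists of $\Sym^q\mc Q$, where $\mc Q$ is the tautological quotient. Our main observation is that the vanishing we need does hold for bundles attached to \emph{tilting} modules of $\GL_2$. When $q=q_0$, the symmetric power is itself tilting. When $q=q_1$, it is the quotient of a tilting module by a twist of one other symmetric power, whose contribution we can control. Commutative algebra then gives all higher degrees.

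For the converse, we show that certain $\Ext$ groups of $\SL_2$ embed in the dual of $\ker\varphi_q$ when $K$ is general of dimension $2n-3$ or $2n-4$. This extends the non-vanishing statement of \cite{RV}. A similar rounding in base $p$ occurs in the work of Gao and Raicu \cite{GR} on the incidence correspondence.

\section{Koszul modules, tilting modules and cohomology}

\subsection{Two facts about Koszul modules}
Exactness of the Koszul complex gives the linear presentation
\begin{equation}\label{eq:pres}
\bw^3V\oo S(-1)\lra\bigl(\bw^2V/K\bigr)\oo S\lra W(V,K)\lra0.
\end{equation}

\begin{lemma}\label{lem:pad}
Let $V\to V'$ be a surjection and let $K$ be the preimage of $K'\subseteq\bw^2V'$. Then $W(V,K)=W(V',K')$ and $\RR(V,K)=\RR(V',K')$. A subspace of $V'^\vee$ which is isotropic or separable for $K'$ is so for $K$.
\end{lemma}

\begin{proof}
For $u$ in the kernel of $V\to V'$, the relations $u\wedge v\wedge w$ in \eqref{eq:pres} say that $u$ annihilates the generators. The remaining relations are those of $W(V',K')$. The other claims follow from $K^\perp=K'^\perp$ and $(\ol V^\vee\wedge V^\vee)\cap\bw^2V'^\vee=\ol V^\vee\wedge V'^\vee$, for $\ol V^\vee\subseteq V'^\vee$.
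\end{proof}

\begin{lemma}\label{lem:propagate}
Let $M$ be the kernel of the morphism \eqref{eq:phi}, and suppose $\varphi_d$ is surjective for some $d\geq0$. Then $\varphi_q$ is surjective for $q\geq d$, and $M_{q+1}=V\cdot M_q$ for $q\geq d+1$.
\end{lemma}

\begin{proof}
The source $W$ and the target $N$ of $\varphi$ are generated in degree zero and have linear relations over $S$. This gives the first claim and an exact sequence $0\to M_{\geq d}\to W_{\geq d}\to N_{\geq d}\to0$. For $q\geq d+1$, it follows that $M_{q+1}/V\cdot M_q$ is a quotient of $\Tor_1^S(N_{\geq d},\kk)_{q+1}$. This group is the homology of $\bw^2V\oo N_{q-1}\to V\oo N_q\to N_{q+1}$, hence equals $\Tor_1^S(N,\kk)_{q+1}=0$.
\end{proof}

\subsection{Tilting modules for $\GL_2$}
Let $F=\kk^2$ be the standard representation of $\GL_2$, with basis $x,y$. For integers $\lambda_1\geq\lambda_2$, set
\[
\nabla(\lambda)\coloneqq\Sym^{\lambda_1-\lambda_2}F\oo{\det}^{\lambda_2}.
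\]
A finite-dimensional representation $E$ is \emph{good} if it has a filtration with quotients of the form $\nabla(\lambda)$. The pairs $\lambda$ which occur are determined by the character of $E$, and we call them the \emph{types} of $E$. If both $E$ and $E^\vee$ are good, then $E$ is \emph{tilting}. In that case the types of $E^\vee$ are the pairs $(-\lambda_2,-\lambda_1)$.

The kernel of the multiplication $\Sym^bF\oo\Sym^dF\to\Sym^{b+d}F$ is $\Sym^{b-1}F\oo\Sym^{d-1}F\oo\det$. Hence $\Sym^bF\oo\nabla(\lambda)$ is good, with types
\begin{equation}\label{eq:pieri}
(\lambda_1+b-j,\lambda_2+j),\qquad0\leq j\leq\min\{b,\lambda_1-\lambda_2\},
\end{equation}
where $j=0$ gives the top quotient.

The next lemma is a special case of the known structure of tilting modules for $\SL_2$, see \cite{Do}. We write $E^{[P]}$ for the pullback of $E$ under $(g_{ij})\mapsto(g_{ij}^P)$, when $P$ is a power of $p$.

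\begin{lemma}\label{lem:tilting}\leavevmode
\begin{enumerate}
\item If $\lambda_1-\lambda_2+1$ is round, then $\nabla(\lambda)$ is tilting.
\item Let $P$ be a power of $p>0$, let $1\leq a<p$, and let $c\leq P$ be round. There is a tilting module $T$ and an exact sequence
\begin{equation}\label{eq:T}
0\lra\nabla\bigl((a+1)P,c+1\bigr)\lra T\lra\nabla\bigl((a+1)P+c,1\bigr)\lra0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $d+1$ is round, then by Lucas' theorem $\binom dj\neq0$ in $\kk$ for $0\leq j\leq d$. The $d$-th divided and symmetric powers of $F$ are then isomorphic, so $(\Sym^dF)^\vee\cong\Sym^dF\oo\det^{-d}$.

(2) Write $c=bP'$, with $1\leq b<p$ and $P'$ a power of $p$. The integer $d\coloneqq(a+1)P/P'$ is round and exceeds $b$. By (1) and \eqref{eq:pieri}, the module $T_0\coloneqq\Sym^bF\oo\Sym^{d-1}F$ is tilting, with types $(d-1+b-j,j)$ for $0\leq j\leq b$.

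If $b=1$, set $T_1\coloneqq T_0$. If $b\geq2$, then $p$ is odd and $P'<P$, so $p$ divides $d$. The Casimir element $(h+1)^2+4fe$ of $\mathfrak{sl}_2$ commutes with $\GL_2$ and acts on $\nabla(\lambda)$ by $(\lambda_1-\lambda_2+1)^2$. On the $j$-th quotient of $T_0$ this scalar is $b^2-4j(b-j)$, which equals $b^2$ only for $j=0$ and $j=b$. Let $T_1$ be the generalized eigenspace for $b^2$. Taking generalized eigenspaces is exact, so in both cases $T_1$ is tilting and sits in a sequence
\[
0\lra\nabla(d-1,b)\lra T_1\lra\nabla(d-1+b,0)\lra0.
\]
Identify $(\Sym^eF)^{[P']}$ with the forms of degree $e$ in $x^{P'},y^{P'}$. Multiplication of monomials gives isomorphisms
\[
\Sym^{P'-1}F\oo\nabla(\lambda)^{[P']}\cong\nabla(P'\lambda_1+P'-1,P'\lambda_2).
\]
Thus the exact functor $E\mapsto\Sym^{P'-1}F\oo E^{[P']}\oo\det$ preserves good modules. By (1), it commutes with duality up to a power of $\det$, so it preserves tilting modules. Applying it to $T_1$ yields \eqref{eq:T}.
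\end{proof}

\subsection{Bundles on the Grassmannian}\label{subsec:bundles}
Let $n\geq2$. The Grassmannian $\Gr=\operatorname{Gr}_2(V^\vee)$ has dimension $2n-4$ and canonical bundle $\mc O(-n)$. It carries the tautological sequence $0\to\mc U\to V\oo\mc O\to\mc Q\to0$. The open set $X^\circ$ of surjections in $X\coloneqq\Hom(V,F)$ is a principal $\GL_2$-bundle over $\Gr$. Each representation $E$ therefore defines a vector bundle on $\Gr$, which we also denote by $E$. For example, $F$ gives $\mc Q$ and $\det$ gives $\mc O(1)$.

\begin{lemma}\label{lem:kempf}
We have $H^j(\Gr,\nabla(\lambda))=0$ in each of the following cases:
\begin{enumerate}
\item $\lambda_2\geq2-n$ and $j>0$;
\item $\lambda_2<0$ and $j<n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $n\geq3$. On the point-line incidence variety $\Xi\subseteq\PP(V^\vee)\times\Gr$ there is a tautological sequence $0\to\mc L_2\to\mc Q\to\mc L_1\to0$, and the group in question is $H^j(\Xi,\mc L_1^{\lambda_1}\oo\mc L_2^{\lambda_2})$. If $\lambda_2\geq0$, apply Kempf's theorem that dominant line bundles have no higher cohomology \cite[II.4]{Ja}. Otherwise, note that the line bundle has degree $\lambda_2<0$ on the fibers $\PP^{n-2}$ of $\Xi\to\PP(V^\vee)$. Its direct images vanish in degrees other than $n-2$, and vanish altogether if $\lambda_2\geq2-n$.
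\end{proof}

The complement of $X^\circ$ in $X$ has codimension $n-1$. So, for $n\geq3$,
\begin{equation}\label{eq:sections}
H^0(\Gr,E)=\bigl(\Sym(V\oo F^\vee)\oo E\bigr)^{\GL_2}.
\end{equation}
We use the first fundamental theorem for $\SL_2$, which holds in all characteristics \cite{DP}: for a vector space $Y$, the ring $\Sym(Y\oo F)^{\SL_2}$ is generated by the $2\times2$ determinants, or \emph{brackets}, $[ww']$ with $w,w'\in Y$. Taking $Y=V\oplus\kk z$, we see that the ring
\begin{equation}\label{eq:ring}
\bigoplus_{\lambda_1\geq\lambda_2\geq0}H^0(\Gr,\nabla(\lambda))
\end{equation}
is generated by $V$ in degree $(1,0)$ and $\bw^2V$ in degree $(1,1)$. This is also clear for $n=2$.

Given a linear map $K\to\bw^2V=H^0(\Gr,\mc O(1))$, not necessarily injective, we set
\[
W(V,K;E)\coloneqq\coker\bigl\{K\oo H^0(\Gr,E(-1))\lra H^0(\Gr,E)\bigr\}.
\]
Since $H^0(\Gr,\nabla(q,0))=\Sym^qV$ and $H^0(\Gr,\nabla(q+1,1))=W_q(V,0)$, we have, as in \cite{AFPRW19},
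\[
W_q(V,K)=W\bigl(V,K;\nabla(q+1,1)\bigr).
\]
Let $\mc K(K)$ be the Koszul complex on $\Gr$ with $\bw^iK\oo\mc O(-i)$ in cohomological degree $-i$.

\begin{proposition}\label{prop:global}
Let $E$ be a tilting module whose types satisfy $\lambda_1\geq n-3$ and $\lambda_2\geq1$. Then the natural map
\[
W(V,K;E)\lra\HH^0\bigl(\Gr,\mc K(K)\oo E\bigr)
\]
is surjective. It is bijective if moreover all types satisfy $\lambda_1\geq n-2$.
\end{proposition}

\begin{proof}
The hypercohomology spectral sequence has $\mathsf E_1^{-i,j}=\bw^iK\oo H^j(\Gr,E(-i))$, and our map is the edge homomorphism from $\mathsf E_2^{0,0}$. It is surjective if $\mathsf E_1^{-j,j}=0$ for all $j\geq1$, and injective if $\mathsf E_1^{-j-1,j}=0$ for all $j\geq1$. So let $\delta\in\{0,1\}$ and suppose that $\lambda_1\geq n-3+\delta$ for all types. We must show that $H^j(\Gr,E(-j-\delta))=0$ for $1\leq j\leq2n-4$.

If $j\leq n-2$, then $\lambda_2-j-\delta\geq2-n$ and Lemma \ref{lem:kempf}(1) applies. If $j>n-2$, the group is dual to $H^{2n-4-j}(\Gr,E^\vee(j+\delta-n))$. The module occurring here is good, and its types have second entry $j+\delta-n-\lambda_1\leq-1$. Hence Lemma \ref{lem:kempf}(2) applies.
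\end{proof}

\section{Separable components and their sub-Grassmannians}

In this section $\RR(V,K)$ is separable. Let $\B\subseteq\Gr$ be the base locus of $K$, so that the resonance is swept out by the planes parametrized by $\B$. By separability, a plane in $\B$ which meets $\ol V_t^\vee$ non-trivially is contained in it. In particular $\dim\ol V_t\geq2$, and the sub-Grassmannians $\Gr_t\coloneqq\operatorname{Gr}_2(\ol V_t^\vee)$ cover $\B$ as a set.

When a single component is under discussion, we write $\ol V$, $\ol\Gr$, $\ol{\mc U}$, $\ol{\mc Q}$ for the associated objects, and set $\ol n\coloneqq\dim\ol V$ and $U\coloneqq\ker\{V\to\ol V\}$.

\subsection{The Koszul complex near a component}
The conormal computation in the next lemma follows \cite[\S\S4--5]{AFRS25}.

\begin{lemma}\label{lem:local}
For each component there are a decomposition $K=K'\oplus K''$ with $K'\subseteq U\wedge V$ and an open neighborhood $\mathbf O$ of $\ol\Gr$ in $\Gr$ such that
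\[
\mc H^{-s}\bigl(\mc K(K')\bigr)|_{\mathbf O}\cong\bw^s(U\oo\ol{\mc U})\oo\mc O_{\ol\Gr}(-s)\qquad\text{for all }s\geq0.
\]
Moreover, $\Gr_1,\dots,\Gr_k$ are pairwise disjoint.
\end{lemma}

\begin{proof}
The annihilators of $\ol V^\vee\wedge V^\vee$ and $\bw^2\ol V^\vee$ are $\bw^2U$ and $U\wedge V$. Separability thus means that $U\wedge V\subseteq K+\bw^2U$. Choose $K'\subseteq K\cap(U\wedge V)$ mapping isomorphically onto $(U\wedge V)/\bw^2U=U\oo\ol V$, and let $K''$ be any complement of $K'$ in $K$.

The subvariety $\ol\Gr$ is the zero scheme of $U\oo\mc O\to\mc Q$ and has the expected codimension. Its ideal sheaf $\mc I$ therefore satisfies $(\mc I/\mc I^2)(1)=U\oo\ol{\mc Q}^\vee(1)=U\oo\ol{\mc Q}$. For $u\in U$ and $v\in V$, the section $u\wedge v$ has class $u\oo v$. So $K'\oo\mc O_{\ol\Gr}\to(\mc I/\mc I^2)(1)$ is the tautological surjection, with kernel $U\oo\ol{\mc U}$.

By Nakayama's lemma, $K'$ generates $\mc I(1)$ on a neighborhood $\mathbf O$ of $\ol\Gr$. Locally along $\ol\Gr$, the complex $\mc K(K')$ is the tensor product of the Koszul complex of a regular sequence generating $\mc I$ and an exterior algebra with zero differential. Its cohomology is thus the exterior algebra over $\mc O_{\ol\Gr}$ on $\mc H^{-1}$, and $\mc H^{-1}$ maps isomorphically to the kernel of $K'\oo\mc O_{\ol\Gr}(-1)\to\mc I/\mc I^2$. This proves the first claim.

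Finally, $\B\setminus\ol\Gr=\B\setminus\mathbf O$ is closed. Its planes sweep out a closed cone which contains $\RR(V,K)\setminus\ol V^\vee$ and no non-zero vector of $\ol V^\vee$. All other components lie in this cone.
\end{proof}

\subsection{A vanishing theorem on sub-Grassmannians}
The following statement replaces the uses of Bott's theorem in \cite[\S\S5--6]{AFRS25}.

\begin{proposition}\label{prop:local}
Let $E$ be a tilting module whose types satisfy $\lambda_1\geq n-2$ and $\lambda_2\geq1$. Then
\[
H^i\bigl(\ol\Gr,\bw^s(U\oo\ol{\mc U})\oo E(-i)\bigr)=0\qquad\text{for }1\leq s\leq i.
\]
\end{proposition}

\begin{proof}
We may assume $i\leq2\ol n-4$, so $\ol n\geq3$. For every $s\geq0$ the tautological sequence induces an exact Koszul complex
\begin{equation}\label{eq:res}
0\to\bw^s(U\oo\ol{\mc U})\to\mc C^0\to\cdots\to\mc C^s\to0,\qquad\mc C^b=\bw^{s-b}(U\oo\ol V)\oo\Sym^b(U\oo\ol{\mc Q}).
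\end{equation}
The module $\Sym^b(U\oo F)$ is a sum of tensor products of symmetric powers of $F$. By \eqref{eq:pieri}, tensoring with it preserves good modules and raises the second entry of a type by an amount between $0$ and $b$.

\smallskip\noindent\emph{Case 1: $i\geq\ol n-1$.}
The dual of $\bw^s(U\oo\ol{\mc U})$ is $\bw^{s'}(U\oo\ol{\mc U})\oo\mc O(n-\ol n)$, where $s+s'$ is the rank of $U\oo\ol{\mc U}$. By Serre duality, we must prove the vanishing of
\[
H^j\bigl(\ol\Gr,\bw^{s'}(U\oo\ol{\mc U})\oo E^\vee(i+n-2\ol n)\bigr),\qquad j\coloneqq2\ol n-4-i<\ol n-2.
\]
By \eqref{eq:res}, it suffices that $H^{j-b}$ of $\Sym^b(U\oo\ol{\mc Q})\oo E^\vee(i+n-2\ol n)$ vanish for $0\leq b\leq j$. This bundle comes from a good module, whose types have second entry at most
\[
j-(n-2)+i+n-2\ol n=-2.
\]
Lemma \ref{lem:kempf}(2), applied to $\ol\Gr$, gives the result.

\smallskip\noindent\emph{Case 2: $i\leq\ol n-2$.}
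It is enough to prove the vanishing with $E$ replaced by $\nabla(\lambda)$, for each type $\lambda$. By Lemma \ref{lem:kempf}(1), the bundles $\mc C^b\oo\nabla(\lambda)(-i)$ have no higher cohomology. Our group therefore vanishes if $s<i$. For $s=i$ it is the cokernel of
\[
U\oo\ol V\oo H^0\bigl(\Sym^{i-1}(U\oo\ol{\mc Q})\oo\nabla(\lambda)(-i)\bigr)\lra H^0\bigl(\Sym^i(U\oo\ol{\mc Q})\oo\nabla(\lambda)(-i)\bigr).
\]
By \eqref{eq:sections}, the target consists of the $\SL_2$-invariants in $\Sym\bigl((\ol V\oplus U\oplus\kk z)\oo F\bigr)$ of degree $\lambda_1+\lambda_2-i$ in $\ol V$, degree $i$ in $U$, and degree $\lambda_1-\lambda_2$ in $z$. The image consists of those which lie in the ideal $J$ of the invariant ring generated by the mixed brackets $[uv]$, with $u\in U$ and $v\in\ol V$.

Consider a non-zero product of brackets of basis vectors which has these degrees and no mixed factor. It involves both $\ol V$ and $U$, because $\lambda_1+\lambda_2\geq n-1>i\geq1$. It has $\lambda_1$ factors, of which only $\lambda_1-\lambda_2$ involve $z$. So some factor has the form $[vv']$ or $[uu']$. In the first case another factor has the form $[uw]$, and the Pl\"ucker relation
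\[
[vv'][uw]=[vu][v'w]-[v'u][vw]
\]
shows that the product lies in $J$. The second case is symmetric. By the first fundamental theorem, the cokernel is zero.
\end{proof}

\section{Proof of the Chen ranks formula}

We continue to assume that $\RR(V,K)$ is separable. For any representation $E$, restriction to the sub-Grassmannians defines a map
\[
\varphi(E)\colon W(V,K;E)\lra\bigoplus_{t=1}^kW(\ol V_t,\ol K_t;E),
\]
and $\varphi_q=\varphi(\nabla(q+1,1))$.

\begin{proposition}\label{prop:tilt}
Let $E$ be a tilting module whose types satisfy $\lambda_1\geq n-3$ and $\lambda_2\geq1$. Then $\varphi(E)$ is surjective. It is bijective if moreover all types satisfy $\lambda_1\geq n-2$.
\end{proposition}

\begin{proof}
If $V^\vee$ is a component, then $\varphi(E)$ is the identity. So assume $\dim\ol V_t\leq n-1$ for all $t$. Take $K=K_t'\oplus K_t''$ and $\mathbf O_t$ from Lemma \ref{lem:local}. The cohomology sheaves of $\mc K(K)$ are supported on $\B$, which is the disjoint union of its open subsets $\B\cap\mathbf O_t=\B\cap\Gr_t$. Hence
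\[
\HH^0\bigl(\Gr,\mc K(K)\oo E\bigr)=\bigoplus_{t=1}^k\mathsf H_t,\qquad\mathsf H_t\coloneqq\HH^0\bigl(\mathbf O_t,\mc K(K)\oo E\bigr).
\]
On $\mathbf O_t$ we have a surjection of complexes
\begin{equation}\label{eq:aug}
\mc K(K)=\mc K(K_t')\oo\mc K(K_t'')\lra\mc O_{\Gr_t}\oo\mc K(K_t'').
\end{equation}
The image of $K_t''$ in $\bw^2\ol V_t$ is $\ol K_t$, and $\lambda_1\geq\dim\ol V_t-2$. Applying Proposition \ref{prop:global} on $\Gr_t$, we obtain from \eqref{eq:aug} a map
\[
\beta_t\colon\mathsf H_t\lra\HH^0\bigl(\Gr_t,\mc K(K_t'')\oo E\bigr)=W(\ol V_t,\ol K_t;E).
\]
By construction, $\varphi(E)$ is the map of Proposition \ref{prop:global} followed by $\bigoplus_t\beta_t$. It remains to show that each $\beta_t$ is surjective, and that it is injective when all types satisfy $\lambda_1\geq n-2$.

For $\lambda_2\geq0$, the restriction $H^0(\Gr,\nabla(\lambda))\to H^0(\Gr_t,\nabla(\lambda))$ is onto, since this holds for the generators of \eqref{eq:ring}. By Lemma \ref{lem:kempf}(1) and induction on the filtration, $H^0(\Gr,E)\to H^0(\Gr_t,E)$ is onto. Therefore so is $\beta_t$.

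By Lemma \ref{lem:local}, the kernel of \eqref{eq:aug} has a finite filtration whose quotients are quasi-isomorphic to the sheaves
\[
\bw^{i-s}K_t''\oo\bw^s(U\oo\ol{\mc U})\oo\mc O_{\Gr_t}(-i),\qquad1\leq s\leq i,
\]
placed in degree $-i$. If $\lambda_1\geq n-2$ for all types, Proposition \ref{prop:local} says that each quotient has vanishing $\HH^0$ after tensoring with $E$. Hence $\beta_t$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separable}]
Set $d\coloneqq\up{n-3}-1$. Both $d+1\geq n-3$ and $q_0+1\geq n-2$ are round. By Lemma \ref{lem:tilting}(1) and Proposition \ref{prop:tilt}, the map $\varphi_d$ is surjective and $\varphi_{q_0}$ is bijective. We have $d=aP-1$ if $r=0$, and $d=q_0$ if $r>0$. In either case
\begin{equation}\label{eq:d}
d\leq q_0\qquad\text{and}\qquad d\leq q_1-1.
\end{equation}
By Lemma \ref{lem:propagate}, it only remains to prove that $\varphi_{q_1}$ is bijective. If $r=0$, then $q_1=q_0$ and we are done.

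Suppose $r>0$ and put $c\coloneqq\up r$, so that $r\leq c\leq P$. Write \eqref{eq:T} as
\[
0\lra E'\lra T\lra\nabla(q_1+1,1)\lra0,\qquad E'=\nabla\bigl((a+1)P,c+1\bigr).
\]
Both types of $T$ satisfy $\lambda_1\geq(a+1)P\geq n-2$ and $\lambda_2\geq1$. Thus $\varphi(T)$ is bijective.

We claim that $\varphi(E')$ is surjective. The module $\nabla(aP+c,c+1)$ is tilting because $aP$ is round, and $aP+c\geq n-3$. So $\varphi(\nabla(aP+c,c+1))$ is surjective. In the ring \eqref{eq:ring} of each $\Gr_t$, the component of degree $(\lambda_1+1,\lambda_2)$ is $\ol V_t$ times the component of degree $\lambda$. Surjectivity of $\varphi(\nabla(\lambda))$ therefore persists when $\lambda_1$ increases. Since $aP+c\leq(a+1)P$, the claim follows.

By Lemma \ref{lem:kempf}(1), the bundles $E'$ and $E'(-1)$ have no $H^1$ on $\Gr$ or on any $\Gr_t$. Hence the sequence
\[
W(V,K;E')\lra W(V,K;T)\lra W_{q_1}(V,K)\lra0
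\]
is exact, as are its analogues for the pairs $(\ol V_t,\ol K_t)$. Since $\varphi(E')$ is surjective and $\varphi(T)$ is bijective, $\varphi_{q_1}$ is bijective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
The Lie algebra $\gr(G/G'')\oo\kk$ is metabelian and generated by $V$. Its derived ideal is thus an $S$-module generated by $\bw^2V/K$. By the Jacobi identity and \eqref{eq:pres}, it is a quotient of $W(V,K)$, as in \cite{PS04}. So $W_{q-2}(V,K)$ surjects onto $\gr_q(G/G'')\oo\kk$, and Theorem \ref{thm:separable} gives the inequality. For the last claim, we get $\gr_{q_0+2}(G)\oo\mathbb F_p=0$, so the class is at most $q_0+1$.
\end{proof}

\section{Non-vanishing for general Koszul modules}

We now show that the formula fails in all remaining degrees. Let $\epsilon\in\{0,1\}$, let $n\geq4$, and let $K$ be general of dimension $m=2n-3-\epsilon$. Then $\B$ is empty if $\epsilon=0$. If $\epsilon=1$, it is finite and reduced, by Bertini's theorem. The affine tangent space to $\Gr$ at a plane $\ol V^\vee$ is $\ol V^\vee\wedge V^\vee$, so transversality at a point of $\B$ says that $(\ol V^\vee\wedge V^\vee)\cap K^\perp=\bw^2\ol V^\vee$. In both cases the resonance is strongly isotropic.

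\subsection{Obstructions from the cohomology of $\SL_2$}

\begin{proposition}\label{prop:obstruction}
Let $K$ be as above, and let $q,e\geq0$ satisfy $q+e=2n-8-2\epsilon$. There is an injection
\[
\Ext^\epsilon_{\SL_2}(\Sym^qF,\Sym^eF)\hookrightarrow(\ker\varphi_q)^\vee.
\]
If $\epsilon=1$, there is also an injection $\Hom_{\SL_2}(\Sym^qF,\Sym^eF)\hookrightarrow(\coker\varphi_q)^\vee$.
\end{proposition}

\begin{proof}
Set $E\coloneqq\nabla(q+1,1)$. The complex $\mc K(K)\oo E$ resolves $E|_\B$, and $H^0(\B,E)$ is the target of $\varphi_q$. Let $\mc K'$ be the subcomplex in degrees $\geq1-n$ and let $\mc K''$ be the quotient. By Lemma \ref{lem:kempf}, the bundle $E(-i)$ has no cohomology for $2\leq i\leq n-1$, and no higher cohomology for $i=0,1$. So $\HH^0(\mc K')=W_q(V,K)$ and $\HH^1(\mc K')=0$, which gives
\[
\ker\varphi_q=\HH^{-1}(\mc K''),\qquad\coker\varphi_q=\HH^0(\mc K'').
\]
Let $\mc L$ be the subcomplex of $\mc K(K)$ in degrees $\geq n-m$, and set $D\coloneqq E^\vee\oo\det^{m-n}$. Self-duality of the Koszul complex identifies $\mc K''^\vee(-n)$ with $(\mc L\oo D)[-m]$. By Serre duality,
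\begin{equation}\label{eq:dual}
(\ker\varphi_q)^\vee\cong\HH^\epsilon(\Gr,\mc L\oo D),\qquad(\coker\varphi_q)^\vee\cong\HH^{\epsilon-1}(\Gr,\mc L\oo D).
\end{equation}

The pullback of $\mc L$ to $X^\circ$ extends to the equivariant complex $L$ of free $\kk[X]$-modules with $L^{-i}=\bw^iK\oo\det^{-i}\oo\,\kk[X]$ for $0\leq i\leq m-n$. As $X^\circ\to\Gr$ is a principal bundle,
\[
R\Gamma(\Gr,\mc L\oo D)=R\Gamma\bigl(\GL_2,R\Gamma(X^\circ,L)\oo D\bigr).
\]
The set $X\setminus X^\circ$ has codimension $n-1$, so the local cohomology of $L$ along it lies in degrees $\geq(n-1)-(m-n)\geq2$. It follows that
\[
\HH^j(\GL_2,L\oo D)\lra\HH^j(\Gr,\mc L\oo D)
\]
is injective for $j\leq1$.

Choose a splitting $V=\kk v\oplus V'$. The subring $\Sym(v\oo F^\vee)$ of $\kk[X]=L^0$ has the equivariant retraction which kills $V'\oo F^\vee$. This retraction kills all $2\times2$ minors, hence the image of $L^{-1}$. Therefore $\Sym^e(F^\vee)$, placed in degree zero, is a direct summand of the complex of representations $L$. So $H^j(\GL_2,\Sym^e(F^\vee)\oo D)$ injects into $\HH^j(\Gr,\mc L\oo D)$ for $j\leq1$.

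The center of $\GL_2$ acts on $D$ with weight $2(m-n)-q-2=e$, hence trivially on $\Sym^e(F^\vee)\oo D$. Since $\GL_2=(\SL_2\times\mathbb G_m)/\mu_2$ and diagonalizable group schemes have no higher cohomology,
\[
H^j\bigl(\GL_2,\Sym^e(F^\vee)\oo D\bigr)=\Ext^j_{\SL_2}(\Sym^qF,\Sym^eF).
\]
We conclude by \eqref{eq:dual}.
\end{proof}

The groups which occur here are known, see \cite{Er}. We give a direct proof of the two cases we need.

\begin{lemma}\label{lem:ext}
Let $P>P'$ be powers of $p>0$ and let $1\leq a,b<p$. Then
\begin{align}
\Hom_{\SL_2}\bigl(\Sym^{(a+1)P-2}F,\ \Sym^{(a-1)P}F\bigr)&\neq0,\label{eq:hom}\\
\Ext^1_{\SL_2}\bigl(\Sym^{(a+1)P+(b+1)P'-2}F,\ \Sym^{(a-1)P+(b-1)P'}F\bigr)&\neq0.\label{eq:ext}
\end{align}
For $P=1$, statement \eqref{eq:hom} holds trivially, in any characteristic.
\end{lemma}

\begin{proof}
Let $B\subseteq\SL_2$ be the stabilizer of the line $\kk y$, and let $\chi$ be the character $F/\kk y$. On $\SL_2/B=\PP^1$, the line bundle defined by $\chi^{-q-2}$ has $H^0=0$ and $H^1=(\Sym^qF)^\vee$. Hence
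\[
\Ext^j_{\SL_2}(\Sym^qF,\Sym^eF)=H^{j+1}\bigl(B,\Sym^eF\oo\chi^{-q-2}\bigr).
\]
Consider the extension of $B$-modules
\[
0\lra\Sym^{a-1}F\oo\chi^{-1}\xrightarrow{\ y\ }\Sym^aF\lra\chi^a\lra0.
\]
Applying $(-)^{[P]}$ and the inclusion $(\Sym^{a-1}F)^{[P]}\subseteq\Sym^{(a-1)P}F$, we obtain a class
\[
\xi_{a,P}\in H^1\bigl(B,\Sym^{(a-1)P}F\oo\chi^{-(a+1)P}\bigr).
\]
It lies in the group \eqref{eq:hom}, and the product $\xi_{a,P}\cup\xi_{b,P'}$ lies in the group \eqref{eq:ext}.

To see that these classes are non-zero, restrict to the subgroup $\mathbb G_a\subseteq B$ acting by $x\mapsto x+\tau y$. Then apply the $\mathbb G_a$-invariant ring homomorphism $\Sym(F)\to\kk$ given by $x\mapsto1$, $y\mapsto0$. The restriction of $\xi_{a,P}$ is represented by $\tau\mapsto((x+\tau y)^{aP}-x^{aP})/y^P$, which becomes the non-zero homomorphism $\tau\mapsto a\tau^P$. The product becomes the $2$-cocycle $(\tau_1,\tau_2)\mapsto ab\,\tau_1^P\tau_2^{P'}$. This cocycle is not symmetric, whereas every $2$-coboundary of $\mathbb G_a$ with trivial coefficients is.
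\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:vanishing}]
Isotropy means that $\ol K_t=0$, so Theorem \ref{thm:separable} gives \eqref{eq:chen} for $q=q_0$ and for $q\geq q_1$. For the other degrees, Lemma \ref{lem:pad} allows us to construct counterexamples in any dimension $n'\leq n$.

Suppose $q<q_0$. Take $n'=aP+3$ and $\epsilon=0$. Then $(q_0-1)+(a-1)P=2n'-8$, so Proposition \ref{prop:obstruction} and \eqref{eq:hom} give a Koszul module with vanishing resonance and $W_{q_0-1}\neq0$. It is generated in degree zero, hence $W_q\neq0$. This also completes the proof of Corollary \ref{cor:vanishing}.

Suppose $q_0<q<q_1$, so that $r\geq2$. Let $bP'$ be the leading term in the base $p$ expansion of $r-1$. Then $P'<P$ and $\up r=(b+1)P'$. Take $n'=aP+bP'+4\leq n$ and $\epsilon=1$. We have
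\[
q_1-1=(a+1)P+(b+1)P'-2,\qquad(q_1-1)+(a-1)P+(b-1)P'=2n'-10.
\]
By Proposition \ref{prop:obstruction} and \eqref{eq:ext}, the kernel $M$ of $\varphi$ satisfies $M_{q_1-1}\neq0$. Pass to dimension $n$ using Lemma \ref{lem:pad}. Since $\varphi_{q_0}$ is surjective, Lemma \ref{lem:propagate} shows that $\varphi_q$ is surjective and that $M_q$ generates $M_{q_1-1}$. Thus $M_q\neq0$, and the left side of \eqref{eq:chen} exceeds the right side.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
Each $W(\ol V_t,0)$ is the second syzygy module of $\kk$ over $\Sym(\ol V_t)$, generated in degree zero. So it has regularity $0$ and depth $2$. The kernel $M$ and the cokernel $C$ of $\varphi$ have finite length. If $\mathfrak m$ is the irrelevant ideal of $S$, it follows that $H^0_{\mathfrak m}(W(V,K))=M$ and $H^1_{\mathfrak m}(W(V,K))=C$, and that $\varphi$ is an isomorphism on higher local cohomology. By Theorem \ref{thm:separable} and \eqref{eq:d}, we have $M_q=0$ for $q\geq q_1$ and $C_q=0$ for $q\geq q_1-1$. Therefore $\reg W(V,K)\leq q_1-1$.

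If $r\neq1$, the preceding proof provides an example with $M_{q_1-1}\neq0$. If $r=1$, take $K$ general of dimension $2n-4$. Then $q_1-2=(a+1)P-2$ and $(q_1-2)+(a-1)P=2n-10$, so $C_{q_1-2}\neq0$ by Proposition \ref{prop:obstruction} and \eqref{eq:hom}. In both cases the regularity is $q_1-1$.
\end{proof}

\section{Koszul modules of large regularity}

We prove Theorem \ref{thm:large} by encoding commutative quadratic algebras in Koszul modules. Let $A=\Sym(Z)/I$, where $\dim Z=\nu\geq1$ and $I$ is generated by quadrics.

\begin{proposition}\label{prop:segre}
There is a pair $(V,K)$ with $\dim V=2\nu$ and $\dim W_q(V,K)=(q+1)\dim A_{q+2}$ for all $q\geq0$.
\end{proposition}

\begin{proof}
Let $V=Z'\oplus Z''$ be the sum of two copies of $Z$, and give $S$ the resulting bigrading. By \eqref{eq:pres}, the module $W(V,\bw^2Z'\oplus\bw^2Z'')$ has generators $Z'\oo Z''$, subject to the Koszul relations in each factor. It is therefore $\bigoplus_{i,j\geq1}S_{i,j}$.

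Let $K_1$ be the kernel of $Z'\oo Z''\to A_2$, and put $K\coloneqq\bw^2Z'\oplus K_1\oplus\bw^2Z''$. Then $W(V,K)=\bigoplus_{i,j\geq1}(S/(K_1))_{i,j}$. The ideal $(K_1)$ contains the $2\times2$ minors of the generic $2\times\nu$ matrix, modulo which $S_{i,j}$ becomes $\Sym^{i+j}Z$. Hence $(S/(K_1))_{i,j}=A_{i+j}$ for $i,j\geq1$. Summing over $i+j=q+2$ gives the formula.
\end{proof}

\begin{proposition}\label{prop:isotropic}
There is a pair $(V,K)$ with $\dim V=5\nu+2$ such that $\RR(V,K)$ is an isotropic linear subspace and $\reg W(V,K)\geq\reg A-1$.
\end{proposition}

\begin{proof}
Set $Y\coloneqq Z^\vee$ and $\Theta\coloneqq A_2^\vee\subseteq Y\oo Y$. The tensors in $\Theta$ are symmetric, so those of rank one form a cone of dimension at most $\nu$. Choose a linear map $\eta\colon\Theta\to H\coloneqq\kk^\nu$ whose kernel contains no tensor of rank one. With $Y_i$ and $H_i$ copies of $Y$ and $H$, let $V\coloneqq\ol V\oplus U$, where
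\[
\ol V^\vee\coloneqq Y\oplus H_1\oplus H_2,\qquad U^\vee\coloneqq Y_1\oplus Y_2\oplus\kk z_1\oplus\kk z_2.
\]
For $y\in Y$ and $\theta\in\Theta$, write $y_i\in Y_i$, $\theta_i\in Y\oo Y_i$ and $\eta_i(\theta)\in H_i$ for the corresponding copies. Define
\begin{align*}
\Lambda_1&\coloneqq\spn\{\theta_i+\eta_i(\theta)\oo z_i:\ \theta\in\Theta,\ i=1,2\}\subseteq\ol V^\vee\oo U^\vee,\\
\Lambda_2&\coloneqq\{y_1\wedge z_1+y_2\wedge z_2:\ y\in Y\}\subseteq\bw^2U^\vee.
\end{align*}
Let $K_1\subseteq\ol V\oo U$ and $K_2\subseteq\bw^2U$ be their annihilators, and set $K\coloneqq K_1\oplus K_2$. Thus $K^\perp=\bw^2\ol V^\vee\oplus\Lambda_1\oplus\Lambda_2$.

\smallskip\noindent\emph{Step 1: the resonance.}
Non-zero elements of $\Lambda_2$ have rank four. An element of $\Lambda_1$ is a block diagonal matrix with blocks $\theta_1+\theta_2'$, $\eta_1(\theta)\oo z_1$ and $\eta_2(\theta')\oo z_2$. If it had rank one, its first block would have rank one and the other two would vanish. By the choice of $\eta$ this forces $\theta=\theta'=0$, a contradiction.

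Now let $0\neq\alpha\wedge\beta\in K^\perp$. Its component in $\Lambda_2$ is decomposable, hence zero, so we may assume $\alpha\in\ol V^\vee$. Its component in $\Lambda_1$ then has rank at most one, hence is zero, so $\beta\in\ol V^\vee$. Therefore $\RR(V,K)=\ol V^\vee$, which is isotropic.

\smallskip\noindent\emph{Step 2: a direct summand.}
By Step 1, the module $W\coloneqq W(V,K)$ is killed by a power of $U$. It is thus finitely generated over $\ol S\coloneqq\Sym(\ol V)$, and has the same regularity over $\ol S$ as over $S$. It is also graded by the degree in $U$, so its part $W^{(2)}$ of degree two in $U$ is a direct summand over $\ol S$.

The corresponding part of $\ker\delta_1$ lies in $(\ol V\oo\Sym^2U\,\oplus\,U\oo U)\oo\ol S$. Projecting to the first summand gives an exact sequence
\[
0\lra\bw^2U\oo\ol S\lra(\ker\delta_1)^{(2)}\lra\ol V\oo\Sym^2U\oo\ol S(-1)\lra0.
\]
To obtain $W^{(2)}$ we divide by the images of $K_2\oo\ol S$ and $K_1\oo U\oo\ol S(-1)$. Up to sign, the latter module maps to the right-hand term through the multiplication $\mu\colon K_1\oo U\to\ol V\oo\Sym^2U$, whose kernel is $\Sigma\coloneqq(K_1\oo U)\cap(\ol V\oo\bw^2U)$. By the snake lemma, $W^{(2)}$ is an extension of the free module $\coker(\mu)\oo\ol S(-1)$ by
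\[
N\coloneqq\coker\bigl\{\Sigma\oo\ol S(-1)\lra(\bw^2U/K_2)\oo\ol S\bigr\}.
\]
Hence $N$ is a direct summand of $W$, and $\reg W\geq\reg N$.

\smallskip\noindent\emph{Step 3: identification of $N$.}
We have $N_0^\vee=\Lambda_2\cong Y$ and
\[
N_1^\vee=(\ol V^\vee\oo\Lambda_2)\cap(\Lambda_1\wedge U^\vee)\subseteq\ol V^\vee\oo\bw^2U^\vee.
\]
Regard an element of $N_1^\vee$ as a tensor $\psi\in\ol V^\vee\oo Y$. For each $i=1,2$, the tensor $\psi$ is the component of that element in $\ol V^\vee\oo(Y_i\wedge z_i)$. The generators of $\Lambda_1$ show that this component lies in $\Theta\oplus(H_i\oo Y)$. Using both values of $i$, we get $\psi\in\Theta$. Conversely, each $\theta\in\Theta$ arises from $\sum_i(\theta_i+\eta_i(\theta)\oo z_i)\wedge z_i$.

So $N_0=A_1$ and $N_1=A_2$, with $\ol V$ acting through its quotient $Z$. Both $N$ and $A_{\geq1}(1)$ are generated in degree zero with linear relations, hence $N\cong A_{\geq1}(1)$. The sequence $0\to A_{\geq1}\to A\to\kk\to0$ now gives $\reg N\geq\reg A-1$.
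\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
We use Koh's quadratic version \cite{Ko} of the Mayr--Meyer ideals \cite{MM}. It provides a constant $\gamma'>0$ and, over any field and for all large $\nu$, a quadratic algebra $A$ in $\nu$ variables with $\rho\coloneqq\reg A\geq2^{2^{\gamma'\nu}}$. Part (1) follows from Proposition \ref{prop:isotropic} and Lemma \ref{lem:pad}.

For (2), take general linear forms $\ell_1,\dots,\ell_\nu$, and let $h_j$ be the Hilbert function of the quadratic algebra $A^{(j)}\coloneqq A/(\ell_1,\dots,\ell_j)$. The annihilator $J_j$ of $\ell_{j+1}$ in $A^{(j)}$ has finite length, and $\reg A^{(j)}=\max\{\reg J_j,\reg A^{(j+1)}\}$ by \cite[Proposition 20.20]{Ei}. Since $A^{(\nu)}=\kk$, there is an index $j$ with
\[
0\neq\dim(J_j)_\rho=h_j(\rho)-h_j(\rho+1)+h_{j+1}(\rho+1).
\]
The same combination of Hilbert polynomials vanishes identically. So one of $h_j$ and $h_{j+1}$ differs from its Hilbert polynomial in a degree at least $\rho$. Apply Proposition \ref{prop:segre} to the corresponding algebra, and then Lemma \ref{lem:pad}.
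\end{proof}

\end{document}
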